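\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\GA}{\mathbb A}
\newcommand{\TT}{\mathbb T}
\newcommand{\UU}{\mathbb U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\Db}{\overline D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A short proof of the particle representation for stochastic
partial differential equations with Dirichlet boundary conditions}
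\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crisan, Janjigian and Kurtz represented the solutions of a class of
stochastic reaction--diffusion equations with Dirichlet data by infinitely
many reflecting diffusions, each carrying a weight that is reset at the
boundary. They showed that the particle system is well posed and that its
weighted empirical measure is the only solution of each of two weak
equations. We give shorter proofs of these three theorems under the same
hypotheses. One elementary inequality gives geometric convergence of the
Picard iteration on every bounded time interval and handles the
nonlinearity in all three uniqueness statements. Averaging the weights
gives a mild equation, from which both weak equations follow without any
It\^o formula for the weights.
\end{abstract}

\section{Introduction}

This paper concerns equations on a bounded domain $D\subset\mathbb R^d$
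that can be written formally as
\begin{equation}\label{formal}
dv=\bigl(\LL^*v+vG(v,\cdot)+b\bigr)dt+\int_\UU\rho(\cdot,u)W(du,dt),
\qquad v(0)=h,\qquad v|_{\partial D}=g.
\end{equation}
Here $\LL^*$ is the adjoint of a second order elliptic operator and $W$ is
a white noise. The guiding examples are the Allen--Cahn nonlinearity
$G=1-v^2$ and the $\Phi^4$ nonlinearity $G=-v^2$.

The description of nonlinear parabolic equations by interacting diffusions
goes back to McKean \cite{McK}. Kurtz and Protter \cite{KP96} worked with
the infinite system of particles itself, and Kurtz and Xiong \cite{KX}
attached a weight $A_i$ to each location $X_i$, so that the solution is the
signed measure
\[
V(t)=\lim_{m\to\infty}\frac1m\sum_{i=1}^mA_i(t)\delta_{X_i(t)}.
\]
Crisan, Janjigian and Kurtz \cite{CJK} extended the method to
\eqref{formal}. Their locations are stationary reflecting diffusions, and a
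weight restarts from the value of $g$ whenever its particle touches
$\partial D$. Their three main theorems are Theorems \ref{thm:sys},
\ref{thm:I} and \ref{thm:II} below. The proofs given here depart from
theirs in two ways.

The first concerns the nonlinearity. In \cite{CJK}, a truncation argument
is run for uniqueness, for existence, and for a linearized weak equation.
Each time it works on a short interval and must then be continued. Here
variation of constants and Jensen's inequality lead to one scalar
inequality, which is solved on all of $[0,T]$ in Lemma \ref{lem:iter}. We
need no truncation, no patching of intervals and no linearized equation.
Since only fixed-time norms occur, we also need no optional projections.

The second concerns the weak equations. The weights are not known to be
semimartingales, so \cite{CJK} derives an It\^o formula for them from
Riemann sums, separately for the two classes of test functions, using the
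structure of the set of boundary times and sums over excursions. We average
first. An increment that a weight receives at time $s$ is still present at
time $t$ exactly when the particle avoids $\partial D$ in between. The
Markov property turns this observation into a mild equation for the killed
semigroup (Lemma \ref{lem:mild}), and one application of optional stopping
relates the mild equation to both weak equations (Lemma \ref{lem:dynkin}).

Several ingredients are borrowed. From \cite{CJK} we keep the fixed point
map $\Phi$, the idea that the upper bound on $G$ gives a Gaussian bound on
the weights whatever the input, and the duality with the absorbed
semigroup. Le Cavil, Oudjane and Russo \cite{LOR} and Lieber, Oudjane and
Russo \cite{LiOR} use mild solutions to link Feynman--Kac weights with weak
solutions of deterministic equations on $\mathbb R^d$; the general
equivalence of weak and mild solutions is classical \cite{Ball}. Lemma
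\ref{lem:iter} is an explicit form of Osgood's argument \cite{Osg}, which
Erny \cite{Erny} has applied to McKean--Vlasov equations. The boundary term
is computed with the balayage formula of Az\'ema and Yor \cite{AY}. We prove
what we need of all of these, and no result of \cite{CJK} is assumed.

\section{Conditions and statement of the main theorems}\label{sec:main}

Let $\UU$ be a Polish space with a $\sigma$-finite Borel measure $\mu$, and
let $W$ be Gaussian white noise on $\UU\times[0,\infty)$ with intensity
$\mu(du)ds$. Thus $f\mapsto\int f\,dW$ is a linear isometry from the
separable Hilbert space $\mathcal H=L^2(\mu(du)ds)$ into $L^2(\PP)$. The
locations are continuous $\Db$-valued solutions of
\begin{equation}\label{rsde}
dX=\sigma(X)\,dB+c(X)\,dt+\eta(X)\,dL,
\end{equation}
where $B$ is a standard Brownian motion and $L$ is continuous,
nondecreasing, starts at $0$, and grows only when $X\in\partial D$. Put
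$\LL=\frac12\sum_{j,k}(\sigma\sigma^T)_{jk}\partial_{x_j}\partial_{x_k}
+c\cdot\nabla$. The following two conditions are those of \cite{CJK} and
are always in force.

\begin{condition}\label{cond:X}
The set $D$ is a bounded domain with $C^2$ boundary and inward normal
$n_D$. The coefficients $\sigma,c,\eta$ are continuous, $\sigma\sigma^T$ is
positive definite on $\Db$, and $\eta\cdot n_D>0$ on $\partial D$. For
every initial law, \eqref{rsde} has a solution $X$, unique in law. The
processes $X_1,X_2,\dots$ are solutions started from a stationary
distribution $\pi$, and $W,X_1,X_2,\dots$ are independent.
\end{condition}

\begin{condition}\label{cond:G}
The functions $g,h,b,\rho,G$ are Borel, and there is a constant $K>0$ such
that $|g|,|h|,|b|\le K$, $\int\rho(\cdot,u)^2\mu(du)\le K$, and, for all
$v,w\in\mathbb R$ and $x\in\Db$,
\[
-K(1+v^2)\le G(v,x)\le K,\qquad
|G(v,x)-G(w,x)|\le K(1+|v|+|w|)|v-w|.
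\]
\end{condition}

We omit the index when speaking of the first particle, and $\PP_x,\E_x$
refer to the solution of \eqref{rsde} started at $x$. The next lemma
collects the standard facts needed to state the theorems. It is proved in
the Appendix.

\begin{lemma}\label{lem:X}
The process $X$ is Markov, and $\TT(t)\chi(x)=\E_x[\chi(X(t))]$ is a
strongly continuous semigroup on $C(\Db)$. Moreover $\pi(\partial D)=0$,
and there is a finite measure $\beta$ on $\partial D$ such that, for
bounded Borel $\phi$,
\begin{equation}\label{beta}
\E\int_0^t\phi(X(s),s)\,dL(s)=\int_0^t\int_{\partial D}\phi(x,s)\,\beta(dx)\,ds.
\end{equation}
\end{lemma}

Write $\ip{f_1,f_2}=\int f_1f_2\,d\pi$, and extend $g$ to $\Db$ by putting
$g=h$ in $D$. The last boundary visit up to time $t$ and the first one
after time $s$ are
\[
\tau_i(t)=0\vee\sup\{s\le t:X_i(s)\in\partial D\},\qquad
\gamma_i(s)=\inf\{t>s:X_i(t)\in\partial D\}.
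\]
We abbreviate $\gamma(0)$ to $\gamma$. Let
$H_i(t)=\int_{\UU\times[0,t]}\rho(X_i(s),u)W(du,ds)$, a continuous
martingale for the filtration $\sigma(X_i)\vee\cF^W_t$. Since $X_i(0)\in D$
almost surely, the system of \cite{CJK} reads
\begin{align}
A_i(t)&=g(X_i(\tau_i(t)))+H_i(t)-H_i(\tau_i(t))\notag\\
&\qquad+\int_{\tau_i(t)}^t
\bigl[G(v(s,X_i(s)),X_i(s))A_i(s)+b(X_i(s))\bigr]ds,\label{weights}\\
\ip{\chi,v(t)}&=\lim_{m\to\infty}\frac1m\sum_{i=1}^mA_i(t)\chi(X_i(t)).
\label{link}
\end{align}
The second equation says that $V(t,dx)=v(t,x)\pi(dx)$.

\begin{definition}\label{def:sol}
A \emph{field} is a jointly measurable real function $v(t,x,\omega)$. It is
a \emph{$\cG$-field} if it is
$\mathcal B([0,\infty)\times\Db)\otimes\cG$-measurable. A \emph{solution of
the particle system} consists of processes $A_i$ and a $\cG$-field $v$, for
some $\sigma$-algebra $\cG\supset\sigma(W)$ independent of $\{X_i\}$, with
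the following properties. Almost surely, \eqref{weights} holds for all $i$
and $t$. For each $t$ and bounded Borel $\chi$, almost surely
$v(t)\in L^1(\pi)$ and \eqref{link} holds.
\end{definition}

Independence of $(v,W)$ from $\{X_i\}$ is also the setting of
\cite[Section 3]{CJK}. It makes $v(s,X_i(s))$ meaningful although $v(s)$ is
only a density. Let $\cL$ be the class of fields such that, for each $T$
and some $\varepsilon_T>0$,
\[
\sup_{t\le T}\E\int e^{\varepsilon_Tv(t,x)^2}\pi(dx)<\infty .
\]
Equality of two fields at a given time means equality
$\pi\times\PP$-almost everywhere.

\begin{theorem}\label{thm:sys}
The particle system has a solution. Any two solutions have
indistinguishable weights and the same field at every time. The field
belongs to $\cL$ and is adapted to the completed filtration of $W$, and
$\{(X_i,A_i)\}$ is exchangeable.
\end{theorem}

Theorem \ref{thm:sys} is proved in Section \ref{sec:sys}. To state the weak
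equations, write $\phi_s=\phi(\cdot,s)$, let $\partial$ be the time
derivative, and collect the source terms for a field $v\in\cL$ in
\[
J^v_t(\phi)=\int_0^t\ip{\phi_s,v(s)G(v(s),\cdot)+b}\,ds
+\int_{\UU\times[0,t]}\ip{\phi_s,\rho(\cdot,u)}\,W(du,ds).
\]
Let $\cT_0$ be the set of $\varphi\in C^{2,1}(\Db\times[0,\infty))$ that
vanish on $\partial D\times[0,\infty)$. Let $\GA^0$ be the generator, in
the supremum norm, of the semigroup $\TT^0$ of the diffusion absorbed at
$\partial D$.

\begin{theorem}\label{thm:I}
The field $v$ of Theorem \ref{thm:sys} satisfies
\begin{equation}\label{weakI}
\begin{split}
\ip{\varphi_t,v(t)}&=\ip{\varphi_0,h}+J^v_t(\varphi)
+\int_0^t\ip{(\LL+\partial)\varphi_s,v(s)}\,ds\\
&\qquad+\int_0^t\int_{\partial D}g\,\eta\cdot\nabla\varphi_s\,d\beta\,ds
\end{split}
\end{equation}
almost surely, for each $\varphi\in\cT_0$ and $t\ge0$. If
$\cD_0=\{\chi\in C^2(\Db):\chi=\LL\chi=0\text{ on }\partial D\}$ is a core
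for $\GA^0$, then every solution of \eqref{weakI} in $\cL$ equals $v$ at
every time.
\end{theorem}

For the second weak equation, let $\GA$ be the generator of $\TT$. Let
$\cT$ be the set of $\varphi$ that vanish for all large $t$, satisfy
$\varphi_t\in\cD(\GA)$ for all $t$, and have $\varphi$, $\partial\varphi$
and $\GA\varphi$ continuous on $\Db\times[0,\infty)$. Put
\[
P\varphi(x,s)=\E_x[\varphi(X(\gamma),s+\gamma);\gamma<\infty],\qquad
q(t,x)=\E[g(X(\tau(t)))\mid X(t)=x].
\]
If $X^*(r)=X(t-r)$ first hits $\partial D$ at time $\gamma^*$, then
$\gamma^*\wedge t=t-\tau(t)$. Hence
$q(t,x)=\E[g(X^*(\gamma^*\wedge t))\mid X^*(0)=x]$, which is how this
function is written in \cite{CJK}.

\begin{theorem}\label{thm:II}
The field $v$ of Theorem \ref{thm:sys} satisfies
\begin{equation}\label{weakII}
0=J^v_\infty(\varphi-P\varphi)
+\int_0^\infty\ip{(\GA+\partial)\varphi_s,v(s)-q(s)}\,ds
\end{equation}
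almost surely, for each $\varphi\in\cT$. Every solution of \eqref{weakII}
in $\cL$ equals $v$ at almost every time.
\end{theorem}

Theorems \ref{thm:I} and \ref{thm:II} are proved in Section \ref{sec:weak}.

\begin{remark}
The uniqueness class $\cL(\pi)$ of \cite{CJK} consists of the members of
$\cL$ that are compatible with $W$. Our $v$ belongs to it, being adapted to
$W$, and we do not need compatibility for uniqueness. Equation
\eqref{weakII} is unaffected by changing a field on a null set of times, so
uniqueness for it can only be meant for almost every time.
\end{remark}

\section{The weighted particle system}\label{sec:sys}

We use the Orlicz norm $\|Z\|_*=\inf\{r>0:\E e^{Z^2/r^2}\le2\}$. For a
field $U$, the norms $\|U(t)\|_*$ and $\|U(t)\|_1$ are taken under
$\pi\times\PP$. Thus $U\in\cL$ if and only if $\|U(t)\|_*$ is locally
bounded in $t$.

Fix $\cG\supset\sigma(W)$ independent of $\{X_i\}$. If $U$ is a
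$\cG$-field, then $U(t,X(t))$ has the law of $U(t)$ under $\pi\times\PP$.
By a \emph{functional} we mean a random variable $Z=Z(X,\omega)$ with
$Z(\cdot,\cdot)$ measurable for the product of the Borel sets of path space
and $\cG$. We write $Z_i=Z(X_i,\omega)$. The stochastic integral $H_i$ is
almost surely the same measurable function of $(X_i,W)$ for every $i$, so
$H$ is a (path-valued) functional and the notation is consistent.

Let $Q_{t,x}$ be the law of $X$ given $X(t)=x$. A version measurable in
$(t,x)$ is obtained by extending $X$ to a stationary process on
$\mathbb R$, conditioning on $X(0)$, and shifting. For an integrable
functional put $\Pi_tZ(x,\omega)=\int Z(y,\omega)Q_{t,x}(dy)$, with value
$0$ where the integral diverges. By independence,
$\Pi_tZ(X(t))=\E[Z\mid\cG,X(t)]$, so $\Pi_t$ is a contraction for
$\|\cdot\|_1$ and $\|\cdot\|_*$. The strong law of large numbers, applied
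conditionally on $\cG$, gives
\begin{equation}\label{lln}
\ip{\chi,\Pi_tZ}=\E[\chi(X(t))Z\mid\cG]
=\lim_{m\to\infty}\frac1m\sum_{i=1}^mZ_i\,\chi(X_i(t))\quad\text{a.s.}
\end{equation}

\begin{lemma}\label{lem:weights}
Fix $T$, and put $\nu=K+KT+2\sup_{t\le T}|H(t)|$ and
$\Gamma=2e^{2KT}\nu$. Then $\|\Gamma\|_*<\infty$. Consider \eqref{weights}
for $i=1$, with a field $U$ in place of $v$.
\begin{itemize}
\item[(a)] Every solution satisfies $|A|\le\Gamma$ on $[0,T]$.
\item[(b)] If $U$ is a $\cG$-field in $\cL$, there is exactly one solution
$A^U$. It is a functional, jointly measurable with $t$.
\item[(c)] If $U,\tilde U$ are $\cG$-fields in $\cL$, then for $t\le T$,
\[
|A^U(t)-A^{\tilde U}(t)|\le Ke^{KT}\,\Gamma\int_0^t
\bigl[(1+|U|+|\tilde U|)\,|U-\tilde U|\bigr](s,X(s))\,ds.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $[H]_T\le KT$, the exponential martingale inequality gives
$\PP\{\sup_{t\le T}|H(t)|>r\}\le2e^{-r^2/(2KT)}$, so $\|\Gamma\|_*<\infty$.
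Put $G^U(s)=G(U(s,X(s)),X(s))$ and
\[
N(t)=g(X(\tau(t)))+H(t)-H(\tau(t))+\int_{\tau(t)}^tb(X(s))\,ds,
\]
so that $|N|\le\nu$ on $[0,T]$. Fix $t\le T$. On $[\tau(t),t]$ the function
$\tau$ is constant, and the equation says that $Y=A-N$ is absolutely
continuous there, with
\begin{equation}\label{ode}
Y'=G^U\,(Y+N),\qquad Y(\tau(t))=0.
\end{equation}
Where $|Y|>\nu$, the sum $Y+N$ has the sign of $Y$ and modulus at most
$2|Y|$. As $G^U\le K$, it follows that $(|Y|\vee\nu)'\le2K(|Y|\vee\nu)$
almost everywhere. Hence $|Y|\le e^{2KT}\nu$, which gives (a).

In (b), $\E\int_0^T|G^U|\,ds<\infty$, so \eqref{ode} has the unique
solution
$Y(t)=\int_{\tau(t)}^t\exp(\int_s^tG^U)\,G^U(s)N(s)\,ds$.
For (c), subtract the two equations \eqref{ode} and solve to get
\[
A^U(t)-A^{\tilde U}(t)=\int_{\tau(t)}^t\exp\Bigl(\int_s^tG^U\Bigr)
\bigl(G^U(s)-G^{\tilde U}(s)\bigr)A^{\tilde U}(s)\,ds.
\]
Now use (a) and Condition \ref{cond:G}.
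\end{proof}

For a $\cG$-field $U\in\cL$, define the $\cG$-field
$\Phi U(t)=\Pi_tA^U(t)$. By Lemma \ref{lem:weights}, for $t\le T$,
\begin{equation}\label{Phi}
\|\Phi U(t)\|_*\le\|\Gamma\|_*,\qquad
\|\Phi U(t)-\Phi\tilde U(t)\|_1\le Ke^{KT}\int_0^t\E[M(s)^2\Delta(s)]\,ds,
\end{equation}
where
\[
\Delta(s)=|U-\tilde U|(s,X(s)),\qquad
M(s)=1+\Gamma+(|U|+|\tilde U|)(s,X(s)).
\]
Note that $\Delta\le M$ and $\E\Delta(s)=\|U(s)-\tilde U(s)\|_1$. The next
lemma takes the place of Gronwall's inequality.

\begin{lemma}\label{lem:iter}
Let $0\le\Delta_n\le M_n$, $n\ge0$, be measurable processes on $[0,T]$ with
$\sup_{n,t}\|M_n(t)\|_*<\infty$. Suppose that, for some $C>0$,
\[
\E\Delta_{n+1}(t)\le C\int_0^t\E[M_n(s)^2\Delta_n(s)]\,ds,
\qquad n\ge0,\ t\le T.
\]
Then $\sup_{t\le T}\E\Delta_n(t)\to0$ geometrically fast.
\end{lemma}

\begin{proof}
Choose $r>\sup_{n,t}\|M_n(t)\|_*$ and divide all the processes by $2e^2r$.
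This only changes $C$, and since $x\le e^{x^2/2}$, we now have
$\E[M_ne^{M_n^2}]\le e^{-2}$. In particular $y_n=\E\Delta_n\le e^{-2}$.
When $y_n>0$, Jensen's inequality for the probability
$\Delta_n\,d\PP/y_n$ gives
\[
\exp\bigl(\E[M_n^2\Delta_n]/y_n\bigr)\le\E[\Delta_ne^{M_n^2}]/y_n\le1/y_n.
\]
Therefore $y_{n+1}(t)\le C\int_0^ty_n\log(1/y_n)\,ds$, the integrand being
$0$ where $y_n=0$.

Let $z_n(t)=\exp(-ne^{-eCt})$. This function is nondecreasing, solves
$z_n'=eCz_n\log(1/z_n)$, and satisfies $z_n/e\le z_{n+1}$. We show by
induction that $y_n\le z_n$, which proves the lemma. Clearly $y_0\le z_0=1$.
Assume $y_n\le z_n$. If $z_n(t)\ge1/e$, then
$y_{n+1}(t)\le e^{-2}\le z_n(t)/e$. Otherwise $z_n<1/e$ on $[0,t]$, and
since $y\log(1/y)$ increases on $[0,1/e]$,
\[
y_{n+1}(t)\le\frac1e\int_0^tz_n'(s)\,ds\le z_n(t)/e.
\]
In both cases $y_{n+1}(t)\le z_{n+1}(t)$.
\end{proof}

Put $v_0=0$ and $v_{n+1}=\Phi v_n$. These are $\sigma(W)$-fields that do
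not depend on $\cG$, and $\|v_n(t)\|_*\le\|\Gamma\|_*$ for $t\le T$.

\subsection{Proof of uniqueness in Theorem \ref{thm:sys}}

Let $(\{A_i\},v)$ be a solution, with its $\sigma$-algebra $\cG$, and let
$t\le T$. By \eqref{link}, Lemma \ref{lem:weights}(a) and \eqref{lln},
$|\ip{\chi,v(t)}|\le\ip{|\chi|,\Pi_t\Gamma}$ almost surely. Letting $\chi$
run through a countable dense subset of $C(\Db)$ gives
$|v(t)|\le\Pi_t\Gamma$, so $v\in\cL$. Hence $A_i=A^v_i$, and
$v(t)=\Phi v(t)$ by \eqref{lln}. Now \eqref{Phi} with
$(U,\tilde U)=(v,v_n)$ and Lemma \ref{lem:iter} give
\[
\E|v-v_n|(t,X_i(t))=\|v(t)-v_n(t)\|_1\longrightarrow0.
\]
Thus $v(t)$ and $v(t,X_i(t))$ are the same for all solutions, and by
\eqref{ode} so are the weights.\qed

\subsection{Proof of existence in Theorem \ref{thm:sys}}

Take $\cG=\sigma(W)$. By \eqref{Phi} with $(U,\tilde U)=(v_{n+1},v_n)$ and
Lemma \ref{lem:iter},
\[
\sum_n\sup_{t\le T}\|v_{n+1}(t)-v_n(t)\|_1<\infty\qquad\text{for every }T.
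\]
Let $v=\lim v_n$ where a finite limit exists, and $v=0$ elsewhere. Then
$\sup_{t\le T}\|v(t)-v_n(t)\|_1\to0$, and $v\in\cL$ by Fatou's lemma. In
\eqref{Phi} with $(U,\tilde U)=(v,v_n)$ we have
$\E[M^2\Delta]\le(\E M^5)^{1/2}(\E\Delta)^{1/2}\to0$ uniformly on $[0,T]$.
Hence $\Phi v(t)=\lim v_{n+1}(t)=v(t)$, and by \eqref{lln},
$(\{A_i^v\},v)$ is a solution.

Each $A^v_i$ is the same function of $(X_i,W)$, which gives
exchangeability. Since $A^U(t)$ involves $U$ and $W$ only up to time $t$,
induction shows that every $v_n$ is adapted to the completed filtration of
$W$. Hence so is $v$.\qed

\begin{remark}
The version $\Phi v$ of $v$ has weakly continuous paths. Indeed,
$\ip{\chi,\Phi v(t)}$ is the integral of $\chi(X(t))A^v(t)$ over the law of
$X$. For $\chi\in C(\Db)$, this integrand is dominated by
$\Gamma\sup|\chi|$ and is continuous at $t$ whenever $X(t)\in D$, an event
of probability one. For this version \eqref{weakI} holds for all $t$
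simultaneously.
\end{remark}

\section{The boundary term}\label{sec:bdry}

When $G$, $b$ and $\rho$ vanish, the field of Theorem \ref{thm:sys} is the
deterministic function $q(t)=\Pi_t[g(X(\tau(t)))]$. The boundary term in
\eqref{weakI} need only be computed in this case.

\begin{lemma}\label{lem:q}
For $\varphi\in\cT_0$ and $t\ge0$,
\[
\ip{\varphi_t,q(t)}=\ip{\varphi_0,h}
+\int_0^t\ip{(\LL+\partial)\varphi_s,q(s)}\,ds
+\int_0^t\int_{\partial D}g\,\eta\cdot\nabla\varphi_s\,d\beta\,ds.
\]
\end{lemma}

\begin{proof}
Work in the usual augmentation $\{\cF_t\}$ of the filtration of $(X,B,L)$.
The continuous semimartingale $Z(t)=\varphi(X(t),t)$ vanishes whenever
$X(t)\in\partial D$. For bounded predictable $k$ we have the balayage
formula (\cite{AY}, \cite[Section VI.4]{RY})
\begin{equation}\label{balayage}
k(\tau(t))Z(t)=k(0)Z(0)+\int_0^tk(\tau(s))\,dZ(s).
\end{equation}
We recall the proof. The integrand is progressive, because $\tau$ is
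adapted and right continuous and $\tau(s)\le s$. The formula is clear for
$k=\one_\Lambda$ with $\Lambda\in\cF_0$. For
$k=\one_\Lambda\one_{(r,\infty)}$ with $\Lambda\in\cF_r$, we have
$k(\tau(s))=\one_\Lambda\one_{\{s>\gamma(r)\}}$ except possibly at
$s=\gamma(r)$, where $Z$ vanishes. So both sides equal
$\one_\Lambda(Z(t)-Z(t\wedge\gamma(r)))$. The monotone class theorem gives
the general case.

Take $k=g(X)$ in \eqref{balayage} and insert It\^o's formula
\[
dZ=(\LL+\partial)\varphi\,ds+\nabla\varphi^T\sigma\,dB
+\eta\cdot\nabla\varphi\,dL .
\]
The measure $dL$ is carried by times at which $\tau(s)=s$. Taking
expectations and using \eqref{beta} gives the lemma.
\end{proof}

\section{Mild and weak equations}\label{sec:weak}

From now on $v$ is the $\sigma(W)$-field constructed in Section
\ref{sec:sys}, and $A=A^v$. Let $C_0(D)$ be the space of functions in
$C(\Db)$ that vanish on $\partial D$, and let
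$S_t\chi(x)=\E_x[\chi(X(t));\gamma>t]$. For $w\in\cL$ and bounded Borel
$\chi$, define
\[
R^w_t\chi=\ip{\chi,w(t)-q(t)}-J^w_t(s\mapsto S_{t-s}\chi).
\]
The \emph{mild equation} is $R^w_t=0$. The map
$\chi\mapsto R^w_t\chi\in L^1(\PP)$ is linear, and Condition \ref{cond:G}
and the isometry for $W$ give
\begin{equation}\label{Rbound}
\E|R^w_t\chi|\le C_{w,T}\sup|\chi|,\qquad t\le T.
\end{equation}

\begin{lemma}\label{lem:mild}
\begin{itemize}
\item[(a)] $R^v_t=0$ for every $t$.
\item[(b)] Let $w\in\cL$, and let $I$ be the set of times $t$ at which
$R^w_t$ vanishes on $C_0(D)$. If almost every $t$ is in $I$, then
$w(t)=v(t)$ for every $t\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $t$ and $\chi$, and put $\zeta_s=\chi(X(t))\one_{\{\gamma(s)>t\}}$
for $s\le t$. For $s\in[0,t]$ other than $\tau(t)$, we have $s>\tau(t)$ if
and only if $\gamma(s)>t$. So multiplying \eqref{weights} by $\chi(X(t))$
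gives
\begin{equation}\label{premild}
\chi(X(t))\bigl[A(t)-g(X(\tau(t)))\bigr]
=\int_0^t\zeta_s\bigl[G^v(s)A(s)+b(X(s))\bigr]ds+\int f\,dW,
\end{equation}
where $f(u,s)=\one_{\{s\le t\}}\zeta_s\rho(X(s),u)$. Condition on $W$. By
\eqref{lln}, the left side becomes $\ip{\chi,v(t)-q(t)}$. The Markov
property and the independence of $X$ and $W$ give
\[
\E[\zeta_s\mid W,\cF^X_s]=S_{t-s}\chi(X(s)).
\]
Up to null sets, $A(s)$ is $\sigma(W)\vee\cF^X_s$-measurable, and
$\E[A(s)\mid W,X(s)]=v(s,X(s))$. Conditioning successively, we find
\[
\E\bigl[\zeta_s\bigl(G^v(s)A(s)+b(X(s))\bigr)\bigm|W\bigr]
=\ip{S_{t-s}\chi,\,v(s)G(v(s),\cdot)+b}.
\]
Finally, $f$ is a bounded $\sigma(X)$-measurable random element of
$\mathcal H$, so $\E[\int f\,dW\mid W]=\int\E f\,dW$. This is clear for
elements with finitely many values and extends by the isometry. By the
Markov property again, $\E f(u,s)=\ip{S_{t-s}\chi,\rho(\cdot,u)}$ for
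$s\le t$. The right side of \eqref{premild} therefore becomes
$J^v_t(s\mapsto S_{t-s}\chi)$.

(b) For $t\in I$ and $\chi\in C_0(D)$, subtracting $R^v_t\chi=0$ from
$R^w_t\chi=0$ gives
\[
\ip{\chi,w(t)-v(t)}
=\int_0^t\ip{S_{t-s}\chi,\,w(s)G(w(s),\cdot)-v(s)G(v(s),\cdot)}\,ds.
\]
With $\Delta=|w-v|$ and $M=1+|v|+|w|$, we have
$|wG(w,\cdot)-vG(v,\cdot)|\le2KM^2\Delta$. Take the supremum over a
countable dense subset of the unit ball of $C_0(D)$, and then the
expectation. Since $\pi(\partial D)=0$, we get
\[
\|\Delta(t)\|_1\le2K\int_0^t\|M(s)^2\Delta(s)\|_1\,ds,\qquad t\in I.
\]
Apply Lemma \ref{lem:iter} under $\pi\times\PP$, with
$\Delta_n(t)=\one_I(t)\Delta(t)$ and $M_n=M$ for all $n$.
\end{proof}

We next express both weak equations in terms of $R^w$. Time integrals of
$R^w$ are Bochner integrals in $L^1(\PP)$.

\begin{lemma}\label{lem:dynkin}
Let $w\in\cL$.
\begin{itemize}
\item[(a)] For $\varphi\in\cT_0$ and $\psi=(\LL+\partial)\varphi$, equation
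\eqref{weakI} for $w$ is equivalent to
$R^w_t\varphi_t=\int_0^tR^w_r\psi_r\,dr$.
\item[(b)] For $\varphi\in\cT$ and $\psi=(\GA+\partial)\varphi$, equation
\eqref{weakII} for $w$ is equivalent to
$\int_0^\infty R^w_r\psi_r\,dr=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Under $\PP_x$, the process
$r\mapsto\varphi(X(r),s+r)-\int_0^r\psi(X(r'),s+r')\,dr'$, stopped at
$\gamma$, is a martingale. In case (a) this is It\^o's formula, since
$L=0$ up to time $\gamma$. In case (b) it is a martingale even before
stopping, since $\frac d{dr}\TT(r)\varphi_{s+r}=\TT(r)\psi_{s+r}$. Taking
the expectation at $r=t-s$ gives
\begin{equation}\label{dynkin}
S_{t-s}\varphi_t-\int_s^tS_{r-s}\psi_r\,dr=\varphi_s-p_s,
\qquad s\le t,
\end{equation}
where $p_s(x)=\E_x[\varphi(X(\gamma),s+\gamma);\,s+\gamma\le t]$. Apply
$J^w_t$ to \eqref{dynkin} and move the $dr$ integral outside. For the drift
this is Fubini's theorem. For the noise, the integrand is a bounded
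measurable $\mathcal H$-valued function of $r$, and the isometry commutes
with its Bochner integral. By the definition of $R^w$ we obtain
\[
R^w_t\varphi_t-\int_0^tR^w_r\psi_r\,dr
=\ip{\varphi_t,w(t)-q(t)}-\int_0^t\ip{\psi_r,w(r)-q(r)}\,dr
-J^w_t(\varphi-p).
\]
In case (a), $p=0$, and by Lemma \ref{lem:q} the right side is the
difference of the two sides of \eqref{weakI}. In case (b), take $t$ so
large that $\varphi$ vanishes from time $t$ on. Then $\varphi_t=0$ and
$p=P\varphi$, so the right side is minus the right side of \eqref{weakII}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:I}}

By Lemmas \ref{lem:mild}(a) and \ref{lem:dynkin}(a), $v$ solves
\eqref{weakI}. Now assume that $\cD_0$ is a core. Since
$C^2_c(D)\subset\cD_0\subset C_0(D)$, the closure of $\cD(\GA^0)$ is
$C_0(D)$, so $\TT^0$ is a strongly continuous semigroup on that space.

Let $w\in\cL$ be a solution and write $R=R^w$. Lemma \ref{lem:dynkin}(a),
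with test functions constant in time, gives
\[
R_t\chi=\int_0^tR_r\GA^0\chi\,dr
\]
for $\chi\in\cD_0$. By \eqref{Rbound} and the core property, this extends
to $\chi\in\cD(\GA^0)$. Hence $t\mapsto R_t\chi$ is continuous for these
$\chi$, and by \eqref{Rbound} for all $\chi\in C_0(D)$. For
$\chi\in\cD(\GA^0)$ we may therefore use the product rule in $L^1(\PP)$:
\[
\frac d{ds}R_s\TT^0(t-s)\chi
=R_s\GA^0\TT^0(t-s)\chi-R_s\GA^0\TT^0(t-s)\chi=0.
\]
So $R_t\chi=R_0\TT^0(t)\chi=0$. By density, $R_t$ vanishes on $C_0(D)$ for
every $t$, and Lemma \ref{lem:mild}(b) gives $w(t)=v(t)$.\qed

\subsection{Proof of Theorem \ref{thm:II}}

By Lemmas \ref{lem:mild}(a) and \ref{lem:dynkin}(b), $v$ solves
\eqref{weakII}. Let $w\in\cL$ be any solution. For $\chi\in C(\Db)$ and
$\alpha\in C^1_c(0,\infty)$, put
\[
\varphi_s=\int_0^\infty\alpha(s+r)\TT(r)\chi\,dr.
\]
Then $\partial\varphi_s=\int_0^\infty\alpha'(s+r)\TT(r)\chi\,dr$.
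Differentiating
$\TT(\epsilon)\varphi_s=\int_\epsilon^\infty\alpha(s+r-\epsilon)\TT(r)\chi\,dr$
at $\epsilon=0$ shows that $\varphi_s\in\cD(\GA)$ and
$\GA\varphi_s=-\alpha(s)\chi-\partial\varphi_s$. Thus $\varphi\in\cT$, and
Lemma \ref{lem:dynkin}(b) gives $\int_0^\infty\alpha(r)R^w_r\chi\,dr=0$.
As $\alpha$ is arbitrary, $R^w_r\chi=0$ for almost every $r$. By
\eqref{Rbound} and the separability of $C(\Db)$, one null set serves for
all $\chi$. Lemma \ref{lem:mild}(b) completes the proof.\qed

\appendix
\section{Appendix: the location process}

We prove Lemma \ref{lem:X} by the usual arguments for reflecting
diffusions; compare \cite{SV} and \cite[Sections 2 and 4]{CJK}. Choose
$\kappa\in C^2(\mathbb R^d)$ positive in $D$ and zero on $\partial D$, with
$\nabla\kappa$ a positive multiple of $n_D$ there. Then
$\delta=\min_{\partial D}\eta\cdot\nabla\kappa>0$, and by It\^o's formula
\[
\kappa(X(t))=\Theta(t)+\int_0^t(\eta\cdot\nabla\kappa)(X(s))\,dL(s),
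\]
where $\Theta$ is an It\^o process with bounded coefficients. Using this
between the first and last boundary visits in $[s,t]$ shows that
$\delta(L(t)-L(s))$ is at most the oscillation of $\Theta$ on $[s,t]$.
Hence, uniformly in the initial law,
\begin{equation}\label{moments}
\E|L(t)-L(s)|^4+\E|X(t)-X(s)|^4\le C|t-s|^2,\qquad|t-s|\le1.
\end{equation}

\emph{The semigroup.} Given the past up to time $s$, the process
$X(s+\cdot)$ again solves \eqref{rsde}, so it has law $\PP_{X(s)}$. This is
the Markov property. For continuity we use the following case of
\cite[Theorem 2.2]{KP91}. Suppose that continuous adapted pairs $(Y_n,Z_n)$
converge in law to $(Y,Z)$, and that the $Z_n$ are semimartingales whose
quadratic variations and finite variation parts have, on each bounded
interval, expected total variation bounded in $n$. Then $\int Y_n\,dZ_n$
converges in law to $\int Y\,dZ$, jointly with the pairs.

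Let $x_n\to x$, and extend $\eta$ continuously to $\Db$. By
\eqref{moments}, the triples $(X,B,L)$ started at $x_n$ are tight. By the
result just quoted, \eqref{rsde} and the identity $\int\kappa(X)\,dL=0$
pass to any limit point. Uniqueness in law gives $\PP_{x_n}\to\PP_x$, so
$\TT(t)$ preserves $C(\Db)$. Strong continuity follows from
\eqref{moments}.

\emph{The boundary is $\pi$-null.} Every continuous semimartingale $Z$
satisfies $\int\one_{\{Z=0\}}\,d[Z]=0$, by the occupation times formula
\cite[Section VI.1]{RY}. For $Z=\kappa(X)$ we have
$d[Z]=|\sigma^T\nabla\kappa|^2(X)\,dt$, and this density is positive when
$X\in\partial D$. So $X$ spends zero time in $\partial D$, and
$\pi(\partial D)=0$.

\emph{The measure $\beta$.} For stationary $X$, define
$\beta(F)=\E\int_0^1\one_F(X)\,dL$, which is finite by \eqref{moments}. For
$\chi\in C^2(\Db)$, It\^o's formula for $\chi\kappa$ gives
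\[
\E\int_s^t(\chi\,\eta\cdot\nabla\kappa)(X)\,dL
=-(t-s)\int\LL(\chi\kappa)\,d\pi .
\]
The functions $\chi\,\eta\cdot\nabla\kappa$ are dense in $C(\partial D)$,
so $\E\int_s^t\phi(X)\,dL=(t-s)\int\phi\,d\beta$ for every
$\phi\in C(\partial D)$. The monotone class theorem gives \eqref{beta}.\qed

\end{document}
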